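\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Every Bounded Family of Triangles Has a Triangle\\ as a Smallest Convex Universal Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Park and Cheong that every family of triangles of bounded diameter has a convex universal cover of least area which is itself a triangle. More precisely, for every planar convex body $K$ we find a triangle of the same area that contains a congruent copy of every triangle in $K$. The proof rests on lower bounds for convex hull areas and uses no computer assistance.
\end{abstract}

\section{Introduction}

A \emph{universal cover} for a family of planar sets is a convex set containing a congruent copy of each member, reflections being allowed. The best known example is Moser's worm problem, where the family consists of all curves of unit length. Khandhawit, Pagonakis and Sriswasdi \cite{kps} bounded the least area from below by $0.232239$ by estimating the convex hull of a few independently placed figures. Keller \cite{keller} has since narrowed it to between $0.239$ and $0.24634$. Exact answers are rare. Even for three given polygons the smallest convex hull can be hard to determine \cite{kh}.

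Several of the known exact answers are triangles. In 1921, P\'al \cite{pal} showed that the smallest convex set containing a translate of every unit segment is an equilateral triangle. Ahn et al.\ \cite{ahn} proved that a triangle is optimal for any family of segments under translations. For congruent copies, a triangle is optimal for the triangles of unit diameter (Kovalev \cite{kov}) and for those of perimeter two (F\"uredi and Wetzel \cite{fw}). Park and Cheong \cite{pc} proved the same for the triangles in a disk and for any two triangles. They conjectured that it holds for every bounded family of triangles. We prove their conjecture.

\begin{thm}\label{main}
Every nonempty family of triangles of bounded diameter has a convex universal cover of least area which is a triangle.
\end{thm}

This follows from a more explicit statement. The \emph{width} of a triangle is its smallest altitude, and $|K|$ denotes area.

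\begin{thm}\label{body}
Let $K$ be a planar convex body and let $H$ be the largest width of a triangle in $K$. There is a triangle of area $|K|$ and width $H$ that contains a congruent copy of every triangle in $K$.
\end{thm}

These theorems concern triangles only, and do not improve the bounds for Moser's problem itself. The triangles $Z$ of given area and width form a one-parameter family, and we select one using the following facts:
\begin{itemize}
\item A triangle in $K$ that does not fit in $Z$ has its smallest angle either less than or greater than that of $Z$.
\item If both kinds of failure occur, then $K$ has at least the area of $Z$.
\end{itemize}

Section 2 contains the area estimates. They start from the monotonicity of mixed area, which was applied to the worm problem by Mazur \cite{maz} and Khandhawit \cite{kh}. In Section 3 we prove the second fact above, and in Section 4 we deduce the theorems.

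\section{Estimating the area of a convex set from its chords}

In this section $K$ is a convex body of width at least $1$ in every direction. It therefore has a chord of length at least $1$ in every direction. We fix $X,Y>0$ and put $D=X+Y$. A \emph{frame} is a Cartesian coordinate system of either orientation, and its \emph{direction} is that of its $x$-axis. We write $\times$ for the determinant of two vectors.

\begin{lem}\label{mixed}
Let $\Delta=\operatorname{conv}\{0,v_1,v_2\}$ with $v_1\times v_2\ge0$, and let $\sigma$ be a segment of length $L\ge0$. If $K$ contains a translate of $\Delta+\sigma$, then for all $E_1,E_2,E_3\in K$,
\begin{equation}\label{mix}
2|K|\ge L+E_1\times v_1+E_2\times(v_2-v_1)+v_2\times E_3 .
\end{equation}
Moreover, $2|K|$ is at least each of the following:
\begin{itemize}
\item the determinant of any two chords of $K$;
\item the length of any chord of $K$;
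\item the sum of two adjacent sides of any parallelogram in $K$.
\end{itemize}
\end{lem}

\begin{proof}
For a polygon $\Pi\subset K$, the mixed area satisfies $2|K|\ge 2V(K,\Pi)=\sum |e|\,h_K(n_e)$. Here $e$ runs over the edges of $\Pi$, $n_e$ is the outer unit normal, and $h_K$ is the support function. Also, $V$ is translation invariant and Minkowski additive in $\Pi$ \cite[Ch.~5]{sch}. For a segment, $2V$ is its length times the width of $K$ perpendicular to it. All the claims follow.
\end{proof}

The determinant bound is Lemma 2.2 of \cite{kps}. Neither it nor the case $L=0$ of \eqref{mix} uses the assumption on the width.

\begin{defin}
In a given frame, let $K$ project onto $[x_{\min},x_{\max}]$, and let $w(x)$ be the length of its vertical chord at $x$. We say that $K$ is
\begin{itemize}
\item \emph{right-full} if $x-x_{\min}+X\min\{w(x),1\}\ge D$ for some $x$;
\item \emph{left-full} if $x_{\max}-x+Yw(x)\ge D$ for some $x$.
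\end{itemize}
\end{defin}

\begin{lem}\label{full}
If $K$ is right-full and left-full in the same frame, then $2|K|\ge D$.
\end{lem}

\begin{proof}
Let $[x_{\min},x_{\max}]=[0,d]$. The region $0\le y\le w(x)$ is convex and has area $|K|$. It contains $(0,0)$, $(d,0)$, a point $(\rho,1)$, and points $(x_1,\mu)$, $(x_2,\lambda)$ with
\[
\mu\le1,\qquad x_1\ge D-\mu X,\qquad d-x_2\ge D-\lambda Y .
\]
If $\lambda\ge1$, the determinant bound gives
\[
2|K|\ge\lambda x_1+\mu(d-x_2)\ge D(\lambda+\mu-\lambda\mu)\ge D .
\]

Let $\lambda<1$. Applying \eqref{mix} with $v_1=(d,0)$ and $v_2=(\rho,1)$ gives $2|K|\ge d+e_1+e_2$, where
\begin{align*}
e_1&=\max\{0,\ x_1+\mu(d-\rho)-d\}\ \ge\ e+\mu(d-\rho-X),\\
e_2&=\max\{0,\ \lambda\rho-x_2\}\ \ge\ e+\lambda(\rho-Y),
\end{align*}
and $e=D-d$. The two brackets on the right add up to $-e$. If one of them is nonnegative, then $e_1\ge e$ or $e_2\ge e$. If both are negative, then $e_1+e_2\ge 2e-e$.
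\end{proof}

The next lemma will supply the chords needed for fullness.

\begin{lem}\label{sector}
Suppose a triangle has angle $\kappa<90^\circ$ at a vertex $W$, and both sides at $W$ have length at least $r$. For any ray from $W$ in this angle, the triangle has a chord perpendicular to the ray, of length at least $r\sin\kappa$, whose line is at distance at least $r\cos\kappa$ from $W$.
\end{lem}

\begin{proof}
Shorten both sides to length $r$. Take the chord through the end of the side that makes the larger angle with the ray. It reaches the other side.
\end{proof}

The following variant of Lemma \ref{full} applies even when one of the two vertical chords is missing from $K$.

\begin{prop}\label{anchored}
Suppose that $K$ contains
\[
C=(0,z),\quad B=(d,0),\quad P=(d-D+\lambda Y,\ \lambda),\quad Q=(D-\mu X,\ z+\mu),
\]
where $z\ge0$, $d\le D$ and $0<\lambda,\mu\le1$. Let $P_0=(x_P,0)$. Then $2|K|\ge D$ under either of the following conditions:
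\begin{enumerate}
\item[(i)] $z=0$ and $d\ge D(1-\min\{\lambda,\mu\})$;
\item[(ii)] $P_0\in K$, and either $\lambda\le\mu+z$ or $d\ge D(1-\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $e=D-d$, so that $x_P=\lambda Y-e$.

\textbf{Case 1:} Condition (i) holds.

The reflection $x\mapsto d-x$ exchanges the roles of $(C,Q,\mu,X)$ and $(B,P,\lambda,Y)$, so we may assume $\mu\le\lambda$. The point $T=(\mu Y,\mu)$ lies between $Q$ and the segment $CP$, hence in $K$. Let $W=(\mu D-e,0)$. The trapezoid $CBQT$ is the sum of the triangle $CWT$ and a segment of length $D(1-\mu)$. With $(E_1,E_2,E_3)=(C,B,P)$, inequality \eqref{mix} gives
\[
2|K|\ge D(1-\mu)+\mu d+\mu e=D .
\]

\textbf{Case 2:} $P_0\in K$ and $\lambda\le\mu+z$.

The point $T=(d-\lambda X,\lambda)$ lies between $P$ and the segment $BQ$. The trapezoid $P_0BTP$ is the sum of a segment of length $D(1-\lambda)$ and the triangle with $v_1=(\lambda X,0)$, $v_2=(0,\lambda)$. With $(E_1,E_2,E_3)=(B,Q,C)$ we get $2|K|\ge D(1-\lambda)+\lambda(D+zX)\ge D$.

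\textbf{Case 3:} $P_0\in K$, $\lambda>\mu+z$ and $e\le\mu D$.

If $x_P\le0$, then $K$ contains $(0,0)$ and $(D-(\mu+z)X,\mu+z)$. Case 1 then applies with $\mu+z$ in place of $\mu$. If $x_P>0$ and $x_Q\le d$, then $w(x_P)\ge\lambda$ and $w(x_Q)\ge\mu$, so Lemma \ref{full} applies.

It remains to treat $x_P>0$ and $0<\delta\le\mu Y$, where $\delta=x_Q-d=e-\mu X$. Move the origin to $C$, so that $P=(x_P,\lambda-z)$ and $Q=(x_Q,\mu)$. The segment $BQ$ meets the new $x$-axis at $B'=Q-(\delta',\mu)$, where $\delta'=\delta\mu/(\mu+z)$. For $0\le x\le x^*=\min\{x_P,\mu Y-\delta'\}$, put
\[
W=(x,-zx/x_P)\in CP_0,\qquad T=W+(\delta',\mu).
\]
At $x=0$ the point $T$ is on or above the line $CQ$. At $x=x^*$ it is on or below the broken line $CPQ$. This is clear if $x_T\ge x_P$. Otherwise $x_T=\mu Y$, and the claim reduces to $z\delta'\le\mu e$, which holds because $z\delta'\le\mu\delta$. Hence we can choose $x$ so that $T$ lies in the triangle $CPQ$.

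The point $B'-W=Q-T$ is then on or above the $x$-axis, on or below the line $CQ$, and on the same side of $B'Q$ as $C$. So it lies in the triangle $CB'Q$, and $K$ contains $CWT+[0,Q-T]$. With $(E_1,E_2,E_3)=(C,B',P)$ we obtain
\begin{align*}
2|K|&\ge(x_Q-x_T)+\mu(x_Q-\delta')+(\lambda x_T-z\delta'-\mu x_P)\\
&=D+(1-\lambda)(\mu Y-x_T)\ \ge\ D.\qedhere
\end{align*}
\end{proof}

\section{Lower bound for a convex set containing two obstacles}

\subsection{Basic Figures}

Fix $D>2/\sqrt3$ and $X$ with $D-\sqrt{D^2-1}\le X\le D/2$, and let $Y=D-X$. Let $Z=Z(X)$ be the triangle with vertices
\[
C_0=(0,0),\qquad B_0=(D,0),\qquad A_0=(Y,1).
\]
Its base $C_0B_0$ is a longest side. Its angles $\gamma\le\beta$ at $C_0$ and $B_0$ satisfy $\cot\gamma=Y$, $\cot\beta=X$ and $\gamma\le60^\circ$. The other two sides, and the altitudes from $B_0$ and $C_0$, are
\[
b=\frac1{\sin\gamma}\ \ge\ c=\frac1{\sin\beta},\qquad h_b=D\sin\gamma\ge1,\qquad h_c=D\sin\beta\ge1 .
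\]
Put $\nu=90^\circ-\beta$, so that $2\nu\ge\gamma$ and $\tan\nu=X$. Define
\begin{equation}\label{g}
g(\omega)=\cos\omega+X\sin\omega=\frac{\cos(\omega-\nu)}{\sin\beta}=1+\Bigl(X-\tan\frac\omega2\Bigr)\sin\omega .
\end{equation}
The ray from $C_0$ at angle $\omega$ to the base meets the line $A_0B_0$ at distance $D/g(\omega)$. The ray from $B_0$ at angle $\chi$ to the base meets the line $A_0C_0$ at distance $D/(\cos\chi+Y\sin\chi)$.

\begin{defin}
Let $W_0$ be $B_0$ or $C_0$. A triangle is \emph{blocked by $W_0$} at its vertex $W$ if its angle at $W$ is at most the angle of $Z$ at $W_0$, and every congruent copy lying in that angle with $W$ at $W_0$ meets the opposite side of $Z$.

A \emph{sharp obstacle} is a triangle blocked by $C_0$ at a vertex whose angle is less than $\gamma$.

A \emph{fat obstacle} is a triangle whose two smallest angles lie in $[\gamma,\beta]$, and which is blocked by $B_0$ at every vertex whose angle is at most $\beta$.
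\end{defin}

\begin{lem}\label{turn}
Let a triangle $WUV$ with sides shorter than $D$ be blocked by $W_0$ at $W$.
\begin{enumerate}
\item[(a)] If it is placed in the angle at $W_0$ with $WU$ on the base, then $V$ is on or beyond the opposite side of $Z$.
\item[(b)] If $|WV|<|W_0A_0|$, then $Z$ is acute, and the altitude of $WUV$ from $W$ is at least that of $Z$ from $W_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $U$ does not reach the opposite side.

In (b), part (a) shows that some point of the opposite side is nearer to $W_0$ than $A_0$ is. So the largest angle of $Z$, at $A_0$, is acute. Starting from the position in (a), turn the triangle about $W_0$ until $UV$ is parallel to the opposite side or $V$ reaches $W_0A_0$. During this motion $V$ is at least as far out as $U$ in the direction normal to that side. If $V$ reached $W_0A_0$, the triangle would miss the opposite side. Hence $UV$ becomes parallel to that side, and it then lies on or beyond it.
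\end{proof}

The goal of this section is the following estimate.

\begin{prop}\label{core}
Let $K$ be a convex body in which the largest width of a triangle is $1$. If $K$ contains a sharp obstacle $\mathcal S$ and a fat obstacle $\mathcal F$, then $2|K|\ge D$.
\end{prop}

The body $K$ has width at least $1$ in every direction, so Section 2 applies. \emph{For the rest of this section we assume that $2|K|<D$}, and seek a contradiction. In particular, all chords of $K$ are shorter than $D$.

Let $C$ be the blocked vertex of $\mathcal S$, with angle $\varphi<\gamma$. By the \emph{sides} of $\mathcal S$ we mean its two sides at $C$, and $q$ is the length of the shorter one. Put $r_0=D/g(\varphi)$ and $\mu_0=r_0\sin\varphi$. By Lemma \ref{turn}(a),
\begin{equation}\label{S}
q\ge r_0\ge\max\{h_c,Y\},\qquad \mu_0\le1,\qquad r_0\cos\varphi+X\mu_0=D .
\end{equation}
If $q<b$, then $Z$ is acute and the altitude of $\mathcal S$ from $C$ is at least $h_c$. By Lemma \ref{sector}, $K$ is right-full in each frame whose direction lies in the angle of $\mathcal S$ at $C$. Lemma \ref{full} therefore gives:
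\begin{equation}\tag{N}
\text{$K$ is not left-full in any frame whose direction lies in this angle.}
\end{equation}

Call a longest side of $\mathcal F$ its \emph{base}, and let $\ell$ be its length. The altitude onto it has length $h\le1$ and cuts it into two parts. Let $u\le\ell/2$ be the length of the shorter part. By Lemma \ref{turn}(a),
\begin{equation}\label{F}
u+Yh\ge D,\qquad\text{and so}\qquad X\le u\le D/2\le Y .
\end{equation}
We say that $\mathcal F$ has \emph{type I} if all its sides are at least $c$, and \emph{type II} otherwise. For type II, apply Lemma \ref{turn}(b) at the base vertex on a shortest side. It shows that $Z$ is acute and that the altitudes of $\mathcal F$ from both base vertices are at least $h_b$. Since the smallest angle of $\mathcal F$ is at most $60^\circ$, type II also implies $\ell\ge2h_b/\sqrt3$.

\subsection{Area Estimation}

In the next three lemmas we use a frame in which the sides of $\mathcal S$ have directions $\theta\ge0$ and $\omega=\theta+\varphi$. We call them the \emph{lower} and the \emph{upper} side, and we put $t=\tan(\varphi/2)$.

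\begin{lem}\label{point}
Suppose that $\omega\le\gamma$, or that $q<b$ and $\omega\le2\nu$. Then $\theta\le\gamma$, and $\mathcal S$ contains a point $Q=C+(D-\mu X,\mu)$ with $0<\mu\le1$. Moreover, $Q$ can be chosen so that either it lies on the upper side, or $XY<1$ and $\mu\ge DX/(1+X^2)$.
\end{lem}

\begin{proof}
If $q\ge b=D/g(\gamma)$, then $\varphi\le\omega\le\gamma$, and $qg(\omega)\ge D$ by concavity. We take $Q$ on the upper side.

Let $q<b$. Then $Z$ is acute, so $XY<1$ and $\nu<\gamma$. If $\omega\le\nu$, then $g(\omega)\ge g(\varphi)$ and the upper side again works. If $\theta\le\nu\le\omega$, take the point at distance $h_c$ from $C$ in direction $\nu$. It has $\mu=DX/(1+X^2)$.

Finally, let $\nu<\theta\le2\nu-\varphi$. Then $g(\theta)\ge g(\varphi)\ge D/q>g(\gamma)$. Hence $\theta<\gamma$, and the lower side contains a suitable point, with a larger $\mu$ than in the previous case.
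\end{proof}

\begin{lem}\label{outside}
Let $\gamma\le\omega\le90^\circ$. Suppose that $K$ contains $B$ and $P=B+(\lambda Y-D,\lambda)$, with $\lambda\le1$. Let $m$ be the unit vector bisecting the angle of $\mathcal S$ at $C$, and put $\zeta=(B-C)\cdot m/\cos(\varphi/2)$. Then
\begin{equation}\label{V}
g(\omega)+(q-\zeta)\sin\varphi<g(\varphi).
\end{equation}
If also $q\ge b$ and $\omega\le2\nu$, then
\[
q-\zeta<\tan(\omega/2)-t\qquad\text{and}\qquad (B-C)\cdot m>q\cos(\omega-\varphi/2).
\]
\end{lem}

\begin{proof}
Put $C$ at the origin, and let $v_1,v_2$ have length $q$ along the lower and upper sides. With $(E_1,E_2,E_3)=(B,v_1,P)$, inequality \eqref{mix} gives
\[
2|K|\ge v_2\times(P-B)+v_1\times v_2-B\times(v_2-v_1).
\]
The first term is $q\bigl(D\sin\omega-\lambda(Y\sin\omega-\cos\omega)\bigr)\ge qg(\omega)$. The other two add up to $q(q-\zeta)\sin\varphi$. Since $2|K|<D\le qg(\varphi)$, we get \eqref{V}.

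If $\omega\le2\nu$, then \eqref{g} gives $g(\varphi)-g(\omega)\le(\tan(\omega/2)-t)\sin\varphi$. This proves the second claim. If the third failed, we would have $\zeta\le q(\cos\omega+t\sin\omega)$, that is, $q-\zeta\ge(\tan(\omega/2)-t)\,q\sin\omega$. This contradicts the second claim, because $q\sin\omega\ge b\sin\gamma=1$.
\end{proof}

We now exclude the configuration to which most positions of the obstacles will be reduced.

\begin{lem}\label{tilt}
Let $C=(0,z)$ with $z\ge0$. Suppose that $K$ contains $B=(d,0)$ and $P=B+(\lambda Y-D,\lambda)$, with $0<\lambda\le1$. Let $P_0=(x_P,0)$, and let $\chi$ be the angle between $BP$ and the negative $x$-direction. Then the following conditions cannot both hold.
\begin{enumerate}
\item[(A)] Either $\lambda=1$, or else $\chi+\min\{\theta,\gamma\}\le90^\circ$ and at least one of the statements ``$P_0\in K$'' and ``$z=0$, $d\ge D(1-\lambda)$'' is true.
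\item[(B)] Either $\omega\le\gamma$, or else $|CB|>q/2$ and the counterclockwise angle $\Gamma$ from $CB$ to the upper side satisfies $\omega\le\Gamma<90^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume both, and put $R=|CB|$ and $e=D-d$.

\textbf{Case 1:} $\omega\le\gamma$, or $q<b$ and $\omega\le2\nu$.

Take $Q$ from Lemma \ref{point}. If $\lambda=1$, then $(Q-C)\times(P-B)=D$, contradicting Lemma \ref{mixed}. Otherwise, Proposition \ref{anchored} leaves only the possibility that $\mu<\lambda$ and $e>\mu D$. We show that this contradicts (N) in the frame $(x',y')$ with origin $C$ directed along the lower side.

The $y'$-vertical through $P$ meets the $x$-axis at $x=x_P+\lambda\tan\theta$. By (A), this number lies in $[x_P,d]$.

Suppose first that this point is not in $K$. Then $z=0$ and $x_P+\lambda\tan\theta<0$, so $x'_P<0$ and $y'_P>\lambda>\mu$. Join $P$ to the point of the upper side with $y'=\mu_0$. This shows that the chord through $C$ has length at least $\min\{\mu,\mu_0\}$. Also $x'_{\max}\ge r_0\cos\varphi=D-X\mu_0$ and $x'_{\max}\ge x'_Q\ge D-X\mu$. As $Y\ge X$, the body $K$ is left-full, a contradiction.

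So the chord through $P$ has length at least $\lambda/\cos\theta$. We have $x'_P\le(\lambda Y-e)\cos\theta+\lambda\sin\theta$ and $Y\tan\theta\le1$. Hence
\[
x'_{\max}-x'_P+\frac{\lambda Y}{\cos\theta}-D\ \ge\ E-(1-Y\tan\theta)\sin\theta,
\]
where $E=x'_{\max}-D+\mu D\cos\theta$. It suffices to prove $E\ge(1-Y\tan\theta)\sin\theta$.

If $Q$ is on the upper side, then
\[
D(\mu-\mu_0)=\frac{D^2\sin\theta}{g(\omega)g(\varphi)}\ge h_c^2\sin\theta\ge\sin\theta .
\]
Using $x'_{\max}\ge D-X\mu_0$ and $D\cos\theta\ge D/2\ge X$, we get $E\ge\sin\theta\cos\theta$. This is enough, since $1-\cos\theta=\sin\theta\tan(\theta/2)\le Y\tan\theta$.

Otherwise $XY<1$ and $\mu\ge DX/(1+X^2)$, so
\[
Yx_Q+\mu=DY+\mu(1-XY)\ge\frac{D^2}{1+X^2}\ge1 .
\]
Now $x'_{\max}\ge x_Q\cos\theta+\mu\sin\theta$ and $\mu\cos\theta\ge x_Q\sin\theta$. Therefore
\[
E\ge\mu Y\cos\theta+\mu\sin\theta-D(1-\cos\theta)\ge\bigl(1-D\tan(\theta/2)\bigr)\sin\theta .
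\]
This is enough, since $D\tan(\theta/2)\le2Y\tan(\theta/2)\le Y\tan\theta$.

\textbf{Case 2:} $q\ge b$ and $\gamma<\omega\le2\nu$.

Put $\xi=R\cos\Gamma$ and $\eta=R\sin\Gamma$, so that $\zeta=\xi+t\eta$. Since $\Gamma\ge\omega$, the last claim of Lemma \ref{outside} forces $R>q$. Let $V$ be the point of the upper side at distance $q$ from $C$. The altitudes of $CBV$ from $B$ and $V$ both exceed $b\sin\gamma=1$. So its altitude from $C$, which is $q\eta/|BV|$, is at most $1$, and $BV$ is its longest side. Thus $q-\xi\ge\eta\sqrt{q^2-1}\ge\eta Y$. As $\eta>1$,
\[
q-\zeta\ge\eta(Y-t)\ge X-t\ge\tan(\omega/2)-t ,
\]
contradicting Lemma \ref{outside}.

\textbf{Case 3:} $\omega>2\nu$.

Keep $\xi$ and $\eta$, and put $T=\tan(\Gamma/2)$. Then $t<X<T$. Consider the isosceles triangle in $\mathcal S$ with apex $C$ and legs $q$. On its base take the point at distance $\bar\eta=\min\{\eta,q\sin\varphi\}$ from the line of the upper side. This point and $C$ are opposite vertices of a parallelogram in $K$, with sides along $CB$ and the upper side. Two adjacent sides add up to $q+\bar\eta(T-t)$. By Lemma \ref{mixed} and \eqref{g},
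\[
q+\bar\eta(T-t)<D\le q+q(X-t)\sin\varphi .
\]
Hence $\bar\eta=\eta<q\sin\varphi$. Put $k=\sin\varphi/\sin\Gamma$. Since $R>q/2$, we obtain $\frac12<k<1$ and $T-t<2k(X-t)$. It follows that
\begin{equation}\label{nine}
\frac{g(\varphi)-g(\omega)}{\sin\varphi}\le\frac{g(\varphi)-g(\Gamma)}{\sin\varphi}
=X-t+\frac{T-X}{k}\le\frac{3k-1}{2k^2}(T-t)\le\frac98(T-t).
\end{equation}
On the other hand, $\zeta=\eta(\cot\Gamma+t)$ and $q\ge1$, so
\[
q-\zeta\ge\frac{\sin(\Gamma-\varphi)}{\sin\Gamma}=(T-t)\,\frac{\cos(\Gamma/2)+\cos(\varphi-\Gamma/2)}{2\sin(\Gamma/2)} .
\]
If $\Gamma\le80^\circ$, the last fraction is at least $\cot40^\circ>1.19$. If $\Gamma>80^\circ$, then $k>\frac12$ and $\varphi<60^\circ$ give $|\varphi-\Gamma/2|\le20^\circ$. The fraction is then at least $(\cos45^\circ+\cos20^\circ)/\sqrt2>1.16$. Both bounds exceed $9/8$, so \eqref{nine} contradicts \eqref{V}.
\end{proof}

\subsection{The Case $X>1$}

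We first prove Proposition \ref{core} when $\beta<45^\circ$. Here $Z$ is obtuse, so $q\ge b$ and $\mathcal F$ has type I. In a suitable frame, $\mathcal F$ contains the isosceles triangle with vertices $(\pm u,0)$ and $N=(0,h)$. Its base angle is $\kappa\in[\gamma,\beta]$ and its legs have length $r\ge c$.

Consider a chord of length at least $b$ making an angle $\psi\in[\gamma,90^\circ]$ with the base. Its determinant with one leg is at least $br\sin(\psi+\kappa)$, and with the base at least $2bu\sin\psi$. Use the first for $\psi\le\kappa$ and the second for $\psi\ge\kappa$. In both cases
\[
2|K|\ge br\sin(\gamma+\kappa)=u+Yh\ge D .
\]
So there is no such chord. After a reflection, both sides of $\mathcal S$ have directions in $(-\gamma,\gamma)$. Put $B=(u,0)$.

In a frame of direction $\tau\in(-\gamma,\gamma)$, the chord through $N$ has length at least $h$, and $N$ lies $r\cos(\kappa+\tau)$ to the left of $B$. For $\tau\le0$ this makes $K$ left-full, by \eqref{F}. By (N), the sides of $\mathcal S$ therefore have directions $0<\theta<\omega<\gamma$.

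If $\theta\ge\beta-\kappa$, turn the frame by $\beta-\kappa$. Then $BN$ contains a chord $(-X,1)$, and Lemma \ref{point} gives a chord $(D-\mu X,\mu)$. Their determinant is $D$, which is impossible. Hence $\kappa+\theta<\beta$. Note also that
\[
r(\cos\chi+Y\sin\chi)\ge D\qquad(\kappa\le\chi\le\beta).
\]
So in any frame turned by an angle in $[0,\theta]$, the segment $BN$ contains a point $P$ of the form required in Lemma \ref{tilt}.

If $C$ is on or above the $x$-axis, Lemma \ref{tilt} applies with $P_0\in K$ and gives a contradiction. Otherwise let $\theta'\in(0,180^\circ)$ be the direction of $CB$.

\textbf{Case 1:} $\theta'\ge\theta$.

Use the frame along the lower side of $\mathcal S$, with origin $C$ and coordinates $(x',y')$. In it, $C$ is not higher than $B$. If $x'_N\ge0$, the chord through $N$ reaches $CB$ and has length at least $r\sin(\kappa+\theta)$. If $x'_N<0$, then $x'_{\max}-x'_N\ge q\ge u$. Either way $K$ is left-full, contradicting (N).

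\textbf{Case 2:} $\theta'<\theta$.

Use the frame with origin $C$ and direction $CB$, and put $d=|CB|$. Here $\chi=\kappa+\theta'\ge\gamma$, so $\lambda\ge D/(2Y)$. Applying (N) and \eqref{F} to the chord through $N$, in the frame along the lower side, gives
\[
q-d<u(1-\cos\theta)+h\sin\theta\le Y(1-\cos\gamma)+\sin\gamma=2\sin\gamma-\tan\frac\gamma2\le1,
\]
because $\gamma\le45^\circ$. Since $1<X\le Y\le q$,
\[
d>Y-1\ge\frac{Y^2-X^2}{2Y}\ge D(1-\lambda).
\]
So (A) and (B) hold, contradicting Lemma \ref{tilt}.

\subsection{The Case $X\le1$}

Let $B$ be a vertex of $\mathcal F$ farthest from $C$ if $\mathcal F$ has type I, and a base vertex farthest from $C$ if it has type II. Put $R=|CB|$.

\begin{lem}\label{far}
We have $R>q/2$ and
\begin{equation}\label{R}
D-q\le R\cos\gamma\cdot\min\{1,Y\}.
\end{equation}
Moreover, $CB$ makes acute angles with both sides of $\mathcal S$.
\end{lem}

\begin{proof}
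Clearly $R\ge\ell/2\ge u\ge X$. Take a frame with origin $C$ along a side of $\mathcal S$. The vertical chord through the middle vertex of $\mathcal F$ has length at least $h$. By (N) and \eqref{F}, two vertices of $\mathcal F$ have $x>q-u$. One of them is a base vertex, so $R>q-u\ge q-R$.

For \eqref{R}, recall that $q\ge D\sin\beta$ and $\beta\ge45^\circ$. Thus
\[
D-q\le\frac{D\cos^2\beta}{1+\sin\beta}.
\]
\begin{itemize}
\item If $Y\le1$, the right side is at most $XY\cos\gamma$, because $D\sin\beta\le Y(1+\sin\beta)$ and $\cos\beta\le\cos\gamma$.
\item If $1\le Y\le\sqrt3$, it is at most $X\cos\gamma$, because $D\sin\beta\cos\beta\le\cos^2\beta+Y/2\le(\sin\beta+1)\cos\gamma$.
\item If $Y\ge\sqrt3$, then $D-q\le(\sqrt2-1)q\le\frac12q\cos\gamma$.
\end{itemize}

Finally, take the frame with origin $C$ along the side of $\mathcal S$ that makes the larger angle with $CB$, and with $\mathcal S$ above the axis. Suppose $x_B\le0$. Then $|x_B|<D-q$, because chords are shorter than $D$. If $y_B<0$, the choice of side gives $|y_B|\le|x_B|\tan\gamma$. If $y_B\ge0$, the chord through $C$ has length at least $\min\{y_B,\mu_0\}$. Then (N) and $q+Y\mu_0\ge D$ give $Yy_B<D-q$. In both cases $R<(D-q)/\cos\gamma$, contradicting \eqref{R}.
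\end{proof}

\begin{lem}\label{angles}
If $\mathcal F$ has type I, its sides at $B$ make angles at most $\beta$ with $BC$. If it has type II and $C$ is outside its angle at $B$, then the side at $B$ nearer in angle to $BC$ makes an angle at most $90^\circ-\gamma$ with $BC$.
\end{lem}

\begin{proof}
\textbf{Type II.} Since $B$ is the farther base vertex, the base makes an acute angle with $BC$. If the nearer side is not the base, the claim follows, because the angle of $\mathcal F$ at $B$ is at least $\gamma$.

So suppose that $C$ is beyond the base and that the claim fails. The triangle formed by $C$ and the base then has both base angles greater than $90^\circ-\gamma$, and height greater than $\ell Y/2$. If $Y>\sqrt3$, all its altitudes exceed $1$, since $\ell\ge2/\sqrt3$. This is impossible.

Now let $Y\le\sqrt3$. Each side of $\mathcal F$ is at least as long as the altitude from either of its ends, so $\ell h\ge h_b^2$. Thus
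\[
2|K|\ge\ell h+\ell^2Y/2\ge h_b^2(1+2Y/3)\ge h_b\sqrt{1+Y^2}=D,
\]
a contradiction.

\textbf{Type I.} Suppose that a vertex $N$ of $\mathcal F$ has $\angle CBN>\beta$. Since $|CN|\le|CB|$, the angle $CNB$ is at least as large. So the altitudes of $CBN$ from $B$ and $N$ exceed $c\sin\beta=1$. Its altitude $h_0$ from $C$ is therefore at most $1$, and $BN$ is its longest side. Measure directions from this altitude. The directions of $CB$ and $CN$ lie in $(-\nu,\nu)$, on opposite sides of $0$.

Suppose first that a side of $\mathcal S$ has direction $\psi$ with $|\psi|>\nu$. By Lemma \ref{far}, $|\psi|<90^\circ+\nu\le90^\circ+\beta$. In the frame with origin $C$ along this side, the abscissas of $B$ and $N$ differ by $|BN|\sin|\psi|\ge c\cos\beta=X$. Also $x_B>0$.
\begin{itemize}
\item If $x_N\ge0$, the vertical chord through the left one of $B,N$ has length greater than $1$.
\item If $x_N<0$, the chord through $C$ has length at least $h_0\ge R\sin\gamma$, and $q+YR\sin\gamma\ge D$ by \eqref{R}.
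\end{itemize}
Either way $K$ is left-full, contradicting (N).

So both sides of $\mathcal S$ have directions in $[-\nu,\nu]$. After a reflection, the bisector $m$ has direction at most $0$. Let $B_1$ be the one of $B,N$ with negative direction, and use the frame with origin $C$ and direction $-\nu$. Then $0\le\theta<\omega\le2\nu$, and the segment $BN$ contains $B_1+(-X,1)$.

If Lemma \ref{point} applies, we have two chords with determinant $D$, which is impossible. Hence $q\ge b$ and $\omega>\gamma$. The $x$-axis meets the line $BN$ at a point $B^*$ with $|CB^*|=ch_0\le q$, and
\[
(B_1-C)\cdot m\le(B^*-C)\cdot m\le q\cos(\omega-\varphi/2).
\]
This contradicts Lemma \ref{outside}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{core}]
We first record how to choose the point $P$ of Lemma \ref{tilt}. Consider a frame with $B$ on the $x$-axis, in which the sides of $\mathcal F$ at $B$ rise at angles $0\le\chi_2<\chi_1$ from the negative $x$-direction. Assume $\chi_1\le\beta$ for type I, and $\chi_2\le90^\circ-\gamma$ for type II. Put
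\[
\chi=\chi_1\ \ \text{(type I)},\qquad \chi=\min\{\chi_1,90^\circ-\gamma\}\ \ \text{(type II)}.
\]
Then $\mathcal F$ contains the point $P=B+(\lambda Y-D,\lambda)$ at angle $\chi$, and $\lambda\le1$. To see this, note that by Lemma \ref{turn}(a) both sides of $\mathcal F$ at $B$ have length at least $D/(\cos\kappa+Y\sin\kappa)$, where $\kappa=\chi_1-\chi_2$.
\begin{itemize}
\item For type I, the upper side also has length at least $c=D/(\cos\beta+Y\sin\beta)$, and we use concavity of $\cos\chi+Y\sin\chi$.
\item For type II with $\chi=\chi_1$, we use that this function increases up to $90^\circ-\gamma$.
\item For type II with $\chi=90^\circ-\gamma$, we have $|BP|=h_b$, which is at most the altitude from $B$.
\end{itemize}
Thus $P$ exists, and $P_0\in\mathcal F$ if $\chi_2=0$.

Suppose in addition that $C$ is on or above the $x$-axis and that the lower side of $\mathcal S$ has direction $\theta\ge0$. Then we can arrange the angle condition in (A). For type II it is automatic. For type I it holds if $\theta<\beta-\chi$. If $\theta\ge\beta-\chi$, we turn the frame about $B$ by $\beta-\chi$ and replace $P$ by the point with $\lambda=1$.

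Now take the frame with origin $C$ and direction $CB$. Let the sides of $\mathcal S$ have directions $\tau_1<\tau_2$ in $(-90^\circ,90^\circ)$. Let the sides of $\mathcal F$ at $B$ make signed angles $\chi_2<\chi_1$ with $BC$, counted positive upward. Turning the frame by $\tau$ adds $\tau$ to both $\chi_i$. For turns $0\le\tau\le\tau_1$ about $B$, the point $C$ is on or above the new axis, and (B) holds by Lemma \ref{far}.

\textbf{Case 1:} $\chi_2\le0\le\chi_1$.

By Lemma \ref{angles}, or because the angle at a base vertex is at most $\beta$, the interval
\[
J=\{\tau:\ -\beta\le\chi_2+\tau\le0\le\chi_1+\tau\le\beta\}
\]
contains $0$. In every frame of direction $\tau\in J$, the body $K$ is left-full. If $\chi_1-\chi_2\le\beta$, this follows from Lemmas \ref{turn}(a) and \ref{sector}. Otherwise $\mathcal F$ has type I. It then contains a vertical chord of length at least $1$ lying at least $X$ to the left of $B$, namely the chord through the point at distance $c$ from $B$ on the steeper side.

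By (N), the interval $[\tau_1,\tau_2]$ misses $J$. After a reflection, $\tau_1>\max J\ge0$. Turn the frame about $B$ by $\max J$. Then either a side of $\mathcal F$ lies on the axis and $P_0\in K$, or $\mathcal F$ has type I with a side at angle $\beta$ and we may take $\lambda=1$. So (A) can be arranged, contradicting Lemma \ref{tilt}.

\textbf{Case 2:} $\chi_1$ and $\chi_2$ have the same strict sign.

After a reflection they are positive, and Lemma \ref{angles} allows us to choose $P$ and $\chi$ as above. Either $\chi\ge\gamma$, or $\mathcal F$ has type II and $\chi=90^\circ-\gamma$.

Suppose $\tau_1>0$. If $\chi\ge\gamma$, then $\lambda\ge D/(2Y)$, and so $D(1-\lambda)\le Y/2<R$. Otherwise $\lambda=h_b\cos\gamma$, and
\[
D(1-\lambda)\le D(1-\cos\gamma)=h_b\tan(\gamma/2)\le h_b/\sqrt3\le\ell/2\le R .
\]
So (A) can be arranged, contradicting Lemma \ref{tilt}.

Suppose next that a side of $\mathcal S$ has direction $\tau\in[-2\chi,0]$, and use the frame with origin $C$ along it. In this frame $P$ lies at least $D-\lambda Y$ to the left of $B$. If $P$ is not to the left of $C$, the chord from $P$ to $CB$ has length at least $\lambda$. Otherwise the chord from $C$ to $BP$ has length at least $R\sin\chi$, and
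\[
q+YR\sin\chi\ge q+R\cos\gamma\cdot\min\{1,Y\}\ge D
\]
by \eqref{R}. Either way $K$ is left-full, contradicting (N).

Since $\varphi<\gamma\le2\chi$, the only remaining possibility is $\tau_2<-2\chi\le-\chi_2$. The angle $\chi_1-\chi_2$ is at most $\beta$. If $\tau_2\ge-\chi_1$, then Lemmas \ref{turn}(a) and \ref{sector} make $K$ left-full in the frame of direction $\tau_2$, contradicting (N). If $\tau_2<-\chi_1$, turn the frame about $B$ by $-\chi_1$ and reflect it in its axis. A side of $\mathcal F$ now lies on the axis, $\mathcal F$ and $C$ lie above it, and $\theta>0$. As in Case 1, Lemma \ref{tilt} gives a contradiction.
\end{proof}

\section{Smallest universal cover of a family of triangles}

\begin{proof}[Proof of Theorem \ref{body}]
Scale so that $H=1$. A triangle of width $1$ has area at least $1/\sqrt3$, so $2|K|\ge2/\sqrt3$. Fix $D>2|K|$. All chords of $K$ are then shorter than $D$. We claim that $Z(X)$ covers every triangle in $K$ for some $X$ in the interval
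\[
I=[X_0,D/2],\qquad X_0=D-\sqrt{D^2-1}.
\]

Consider a triangle in $K$ whose smallest angle is at least $\gamma$. Place its longest side on the base of $Z$, with the smallest angle to the left. Its height is at most $1$. If the smallest angle equals $\gamma$, the triangle fits in the corner $C_0$. If the middle angle is at least $\beta$, it fits when its apex is moved onto $A_0B_0$.

So a triangle in $K$ that does not fit in $Z$ is of one of two kinds:
\begin{itemize}
\item its smallest angle is less than $\gamma$, and it is a sharp obstacle;
\item its two smallest angles lie in $(\gamma,\beta)$, and it is a fat obstacle.
\end{itemize}
Let $U_1$ and $U_2$ be the sets of $X\in I$ for which the first and the second kind occur. Both are open in $I$, because fitting is a closed condition. By Proposition \ref{core}, they are disjoint. Also $D/2\notin U_2$, since there $\gamma=\beta$.

At $X=X_0$ we have $b=D$, $h_b=1$ and $\beta=90^\circ-\gamma/2$. Let $\mathcal F\subset K$ be a triangle of width $1$. Its sides are shorter than $D=1/\sin\gamma$, so its smallest angle exceeds $\gamma$. Its middle angle is then less than $\beta$. Since $h_b=1$, every copy of $\mathcal F$ in the angle at $B_0$ with a vertex at $B_0$ meets $A_0C_0$. So $\mathcal F$ is a fat obstacle, and Proposition \ref{core} gives $X_0\notin U_1$.

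If $U_1$ and $U_2$ covered $I$, both would be nonempty, contradicting the connectedness of $I$. This proves the claim. Now let $D$ decrease to $2|K|$, and pass to a convergent subsequence of the triangles $Z(X)$. The limit has area $|K|$ and width $1$, and it covers every triangle in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The family has a cover, since its diameters are bounded. Every cover contains a disk of fixed radius, so covers of bounded area have bounded diameter. By the Blaschke selection theorem there is a cover $K$ of least area. The triangle given by Theorem \ref{body} is a cover of the same area.
\end{proof}

\noindent\textit{Remark}: Let $m(T,\Delta)$ be the least mixed area of a triangle $\Delta$ with a congruent copy of $T$. A copy of $T$ fits in $s\Delta$ exactly when $m(T,\Delta)\le s|\Delta|$. By Theorem \ref{main}, the least area of a convex universal cover of a bounded family $\mathcal T$ of triangles is therefore
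\[
\min_{|\Delta|=1}\ \sup_{T\in\mathcal T}\ m(T,\Delta)^2 .
\]
This is a minimum over only two parameters, the angles of $\Delta$, however large the family is.

\end{document}
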